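# Velocity distribution of the driven inelastic Maxwell gas: Exact tail in d dimensions and uniform quasi-elastic asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Santos and Ernst [Phys. Rev. E **68**, 011305 (2003)] obtained the tail $A_0e^{-ac}$ of the one-dimensional inelastic Maxwell gas driven by white noise, and described its onset for small inelasticity $q=(1-\alpha)/2$. We solve both problems in all dimensions, with error bounds, by writing the steady state as a mixture of Maxwellians. For $d\ge2$ and every $0\le\alpha<1$ we prove that $f(c)\simeq A(ac)^{-\gamma}\exp(-ac+b\sqrt{2ac})$, with $b$ and $\gamma$ in closed form and $A$ given by a moment recursion. For $d=1$ we derive a closed formula for $f(c)$ whose relative error is $O(q)$ at all velocities. It shows that the Maxwellian already fails at $c\sim q^{-1/4}$. For $d\ge2$ and $q\to0$, $\ln f$ changes from quadratic to linear at $c=a\simeq\sqrt{d/q}$, within a window of width $q^{-1/6}$ whose scaling function is determined.

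## I. INTRODUCTION

Fast particles are far more abundant in a driven granular gas than in an equilibrium gas of the same temperature. The usual theory of this overpopulation neglects the gain term of the Boltzmann equation at large velocities [1]. Inelastic Maxwell models (IMM), whose collision rate does not depend on velocity, allow such arguments to be tested against exact results.

Ben-Naim and Krapivsky [2] solved the one-dimensional IMM with white noise in Fourier space. Its exponential tail was established in Refs. [3–5], and other driving mechanisms were studied later [6]. Santos and Ernst [5] inverted the Fourier transform and examined the quasi-elastic limit $q\to0$. They located the onset of the tail at $c_0\simeq q^{-1/2}\ln q^{-1}$, obtained a crossover function for $c>c_0/2$, and described the distribution below $c_0$ as essentially Maxwellian. A subsequent review [7] placed the crossover roughly at $c\sim q^{-1/2}$. The noncommutation of the limits $q\to0$ and $c\to\infty$ was extended to other interactions in Ref. [8].

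For $d\ge2$ no closed solution is available. Exponential decay was predicted in Refs. [4,9], and Bobylev and Cercignani [10] derived it from moment estimates for a closely related model. The sharpest results known to us are those of Ernst, Trizac and Barrat [11,12]. Their large-velocity form of the collision operator adds a term proportional to $\sqrt c$ to $\ln f$. That calculation is formal and stops at this first correction. It determines neither the power of $c$ nor the amplitude.

What, then, is the true tail for $d\ge2$, and what lies between the thermal range and the tail when $q$ is small? Section II represents the steady state as a mixture of Maxwellians. Section III derives the tail, Eq. (3.13), from a formula that is uniform in the inelasticity, Eq. (3.12). Section IV treats the quasi-elastic limit, with main results (4.4), (4.7) and (4.9). Section V compares the dimensions, and three appendices supply the estimates.

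We first specify the model. The homogeneous Boltzmann equation is

$$
\partial_tF-D\nabla^2F=\int d\mathbf n\int d\mathbf v_1\left[\alpha^{-1}F(\mathbf v'')F(\mathbf v_1'')-F(\mathbf v)F(\mathbf v_1)\right]\equiv I(\mathbf v|F).\tag{1.1}
$$

Here $d\mathbf n$ is the normalized uniform measure on the unit sphere, and double primes denote restituting velocities. A direct collision changes $\mathbf v$ into $\mathbf v-p[(\mathbf v-\mathbf v_1)\cdot\mathbf n]\mathbf n$, with $p=1-q=(1+\alpha)/2$. We scale velocities so that each component has unit variance in the steady state. The isotropic steady distribution $f(c)$, $c=|\mathbf c|$, then obeys

$$
-a^{-2}\nabla^2f=I(\mathbf c|f),\qquad a^2=d/pq.\tag{1.2}
$$

The case $\alpha=0$ is understood through the Fourier form below. We write $f_0=(2\pi)^{-d/2}e^{-c^2/2}$. Unless stated otherwise, the positive constants $C,C_1,\dots$ and those implied by $O(\cdot)$ depend on $d$ only. The symbol $O_q$ allows dependence on $q$.

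## II. FOURIER TRANSFORM AND MIXTURE OF MAXWELLIANS

The Fourier transform of Eq. (1.2) is [4]

$$
(1+k^2/a^2)\phi(k)=\langle\phi(\sqrt\xi\,k)\,\phi(\sqrt\eta\,k)\rangle,\qquad \xi=1-(1-q^2)\mu,\quad\eta=p^2\mu.\tag{2.1}
$$

The brackets average over $\mu=(\hat{\mathbf k}\cdot\mathbf n)^2$. For $d=1$ we have $\mu=1$. For $d\ge2$, $\mu$ has the density

$$
\frac{\Gamma(d/2)}{\sqrt\pi\,\Gamma((d-1)/2)}\,\mu^{-1/2}(1-\mu)^{(d-3)/2}.\tag{2.2}
$$

Since $\xi+\eta=1-2pq\mu$ and $\langle\mu\rangle=1/d$,

$$
\langle\xi+\eta\rangle=1-1/m,\qquad m\equiv d/2pq=a^2/2.
$$

Mixtures of Gaussians and stochastic fixed point equations are established tools for Maxwell models [13,14]. The equation needed here is the equality in law

$$
T=W+\xi T_1+\eta T_2.\tag{2.3}
$$

The variable $W$ is exponential with unit mean, $T_1$ and $T_2$ are copies of $T$, and $W,\mu,T_1,T_2$ are independent. The right side contracts the $L^1$ Wasserstein distance by the factor $1-1/m$. Iteration from $T=m$ therefore converges to a positive solution with mean $\mathbb ET=m$.

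The function $\phi(k)=\mathbb E\,e^{-k^2T/a^2}$ solves Eq. (2.1) and has unit variance. It is the only such isotropic characteristic function. Indeed, for two of them $\sup|\phi_1-\phi_2|/k^2$ is finite, and Eq. (2.1) bounds it by $1-1/m$ times itself. Thus, if $g$ is the density of $T$,

$$
f(c)=\int_0^\infty dt\,g(t)\left(\frac m{2\pi t}\right)^{d/2}e^{-a^2c^2/4t}.\tag{2.4}
$$

Small values of $T$ are rare. Because $\max(\xi,\eta)\ge\frac14$, the transform $L(v)=\mathbb Ee^{-vT}$ satisfies $L(v)\le L(v/4)/(1+v)$. Iterating this $d+1$ times gives

$$
\mathbb E\,T^{-d}=\frac1{\Gamma(d)}\int_0^\infty v^{d-1}L(v)\,dv\le C.\tag{2.5}
$$

We shall evaluate Eq. (2.4) with the following uniform form of Laplace's method. Let $\chi$ be convex on an interval containing $[\frac12,2]$, with $\chi'(1)=0$. Suppose that $1/C\le\chi''\le C$ and $|\chi'''|,|\chi''''|,|\omega'|,|\omega''|\le C$ on $[\frac12,2]$. Suppose also that $\omega(1)=1$, and that $0\le\omega\le CN^C$ on the whole interval. Then for large $N$

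$$
\int\omega\,e^{-N\chi}\,d\rho=\left[\frac{2\pi}{N\chi''(1)}\right]^{1/2}e^{-N\chi(1)}\,[1+O(1/N)].\tag{2.6}
$$

This follows from Taylor expansion at $\rho=1$, where the odd terms cancel. By convexity, the region outside $[\frac12,2]$ has an exponentially small relative weight.

## III. HIGH ENERGY TAIL

In this section $d\ge2$. Although $m$ diverges as $q\to0$, it drops out of the equation for the centered variable $S=T-m$:

$$
S=W+Y,\qquad Y=\xi S_1+\eta S_2-d\mu.\tag{3.1}
$$

This is what makes estimates uniform in $q$ possible. Put $\zeta=\max(\xi,\eta)$ and $\theta=\min(\xi,\eta)/\zeta$. Since $1-\xi\ge\frac34\mu$ and $1-\eta\ge1-\mu$, Eq. (2.2) gives

$$
\Pr(\zeta\ge1-v)\le C\sqrt v.\tag{3.2}
$$

Appendix A shows that, for some $u_0>0$ and for all $q$,

$$
G(u)\equiv\mathbb E\,e^{uS}\le C(u),\qquad -u_0\le u<1.\tag{3.3}
$$

Convolution with the law of $W$ gives

$$
g(m+s)=e^{-s}h(s),\qquad h(s)=\mathbb E[e^Y;\,Y\le s].
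$$

The function $h$ is nondecreasing, and $e^{-s}h'(s)$ is the density of $Y$. In law, $Y=\zeta(S_1+\theta S_2)-d\mu$. Conditioning on $\mu$ and $S_2$, we obtain the exact equation

$$
h'(s)=\mathbb E\left[\zeta^{-1}e^{-\Delta+\theta S}\,h(s+\Delta-\theta S)\right],\qquad\Delta=\frac{s+d\mu}\zeta-s,\tag{3.4}
$$

where $S$ is independent of $\mu$.

For $s\ge1$ define

$$
k_j(s)=\langle\Delta^je^{-\Delta}\rangle,\qquad\Lambda(s)=\int_1^sk_0(1+k_1)\,ds'.
$$

We have $\Delta\ge s(1-\zeta)$, $0\le s\,\partial_s\Delta\le\Delta$ and $\partial_s^2\Delta=0$. Hence Eq. (3.2) yields, for fixed $j$ and $n$,

$$
\langle e^{-\Delta/4}\rangle=O(s^{-1/2}),\qquad k_j^{(n)}(s)=O(s^{-n-1/2}).\tag{3.5}
$$

For large $s$, the range $1/2s\le\mu\le1/s$ alone contributes at least $s^{-1/2}/C$ to $k_0$ and $s^{-3/2}/C$ to $-k_0'$. There is therefore an $s_0$, independent of $q$, such that

$$
s^{-1/2}/C\le\Lambda'\le\tfrac12,\qquad-\Lambda''\ge s^{-3/2}/C\qquad(s\ge s_0).\tag{3.6}
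$$

The analysis of Eq. (3.4) is carried out in Appendix B. Its result is

$$
h(s)=He^{\Lambda(s)}[1+O(s^{-1/2})]\qquad(s\ge s_0),\tag{3.7}
$$

where $H$ depends on $q$ but satisfies $1/C\le H\le C$.

Two kinds of collisions contribute to $k_j$.

*Grazing collisions*, $\xi\ge\eta$. With $\kappa=1-q^2$ we have $\mu=\Delta/(\kappa s+d+\kappa\Delta)$. The range $\mu>\frac14$ is exponentially small in $s$. For $\mu\le\frac14$ the measure (2.2) becomes

$$
b\,(\pi s\Delta)^{-1/2}\left[1+O\big((1+\Delta)/s\big)\right]d\Delta,\qquad b=\frac{\Gamma(d/2)}{\Gamma((d-1)/2)\sqrt{1-q^2}}.\tag{3.8}
$$

The contribution to $k_j$ is thus $b\,\Gamma(j+\frac12)/\sqrt{\pi s}+O(s^{-3/2})$.

*Head-on collisions*, $\eta>\xi$. Here

$$
\Delta=d/p^2+s\,(1/p^2\mu-1)\ge s(2q+1-\mu),\tag{3.9}
$$

so the contribution is $O(e^{-qs}s^{-(d-1)/2})$.

Adding the two parts gives $\Lambda'=bs^{-1/2}+b^2/2s+O(s^{-3/2}+e^{-qs}s^{-1/2})$. Equation (3.7) then becomes

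$$
g(t)=B\,t^{b^2/2}e^{-t+2b\sqrt t}\,[1+O_q(t^{-1/2})],\qquad\ln B=m+O(q^{-1/2}).\tag{3.10}
$$

We now insert Eq. (3.7) into Eq. (2.4). The exponent

$$
\Phi(s)=\Lambda(s)-s-\frac{a^2c^2}{4(m+s)}
$$

is concave for $s\ge s_0$. Its maximum $s_*$ is determined by

$$
ac=2(m+s_*)\sqrt{1-\Lambda'(s_*)},\tag{3.11}
$$

and the right side increases with $s_*$. Consider any $c$ for which $s_*$ exceeds a sufficiently large constant.

Apply Eq. (2.6) to the range $s\ge s_0$, with $s=s_*\rho$, $N=s_*^2|\Phi''(s_*)|$ and $\chi=-\Phi/N$. Equation (3.6) gives $N\ge\sqrt{s_*}/C$. Both terms of $-\Phi''$ are positive, and on $[\frac12,2]$ each is comparable to its value at $\rho=1$. Together with Eq. (3.5), this gives the required bounds on $\chi$. The amplitude $\omega=[(m+s_*)/(m+s)]^{d/2}$ has bounded derivatives on $[\frac12,2]$ and is at most $CN^d$ everywhere.

It remains to bound the range $s<s_0$. The Maxwellian in Eq. (2.4) increases with $t$ up to $t=a^2c^2/2d$. This value exceeds $m+s_*$, by Eq. (3.11) and $m\ge2d$. The range therefore contributes at most $C$ times the integrand at $s_0$, which is exponentially small in $N$ relative to the main term. Consequently, **uniformly for $0\le\alpha<1$,**

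$$
f(c)=H\left[\frac m{2\pi(m+s_*)}\right]^{d/2}\left[\frac{2\pi}{|\Phi''(s_*)|}\right]^{1/2}e^{\Phi(s_*)}\,[1+O(s_*^{-1/2})].\tag{3.12}
$$

Now fix $q$ and let $c\to\infty$. With $t_*=m+s_*$, Eq. (3.11) gives $t_*=ac/2+(b/2)\sqrt{ac/2}+O_q(1)$. Up to errors $O_q(c^{-1/2})$ we then have

$$
t_*+\frac{a^2c^2}{4t_*}=ac+\frac{b^2}4,\qquad2b\sqrt{t_*}=b\sqrt{2ac}+\frac{b^2}2,\qquad ac\,|\Phi''(s_*)|=4.
$$

Equations (3.10) and (3.12) yield the tail

$$
\boxed{f(c)=A\,(ac)^{-\gamma}\,e^{-ac+b\sqrt{2ac}}\,[1+O_q(c^{-1/2})],\qquad\gamma=\tfrac12(d-1-b^2),}\tag{3.13}
$$

with $A=a^d\,2^{-1-b^2/2}(2\pi)^{(1-d)/2}e^{b^2/4}B$. In particular,

$$
\gamma=\frac12-\frac1{2\pi(1-q^2)}\quad(d=2),\qquad\gamma=1-\frac\pi{8(1-q^2)}\quad(d=3).
$$

The term $b\sqrt{2ac}$ agrees with the one obtained formally from the operator of Refs. [11,12].

To determine the amplitude, let $M_n=\mathbb ET^n/n!$. By Eq. (2.3), $M_0=1$ and

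$$
\langle1-\xi^n-\eta^n\rangle M_n=M_{n-1}+\sum_{j=1}^{n-1}\langle\xi^j\eta^{n-j}\rangle M_jM_{n-j}.\tag{3.14}
$$

On the other hand, $M_n$ is the average of $e^tg(t)$ with weight $t^ne^{-t}/n!$. Under this weight $\sigma=(t-n)/\sqrt n$ tends to a standard normal variable. By Eq. (3.10), the ratio $e^tg(t)/(n^{b^2/2}e^{2b\sqrt n})$ tends to $Be^{b\sigma}$. It is bounded by a constant times $e^{C|\sigma|}$, which is uniformly integrable. Hence $M_n\sim Be^{b^2/2}n^{b^2/2}e^{2b\sqrt n}$, and

$$
A=\frac{a^d\,e^{-b^2/4}}{2^{1+b^2/2}(2\pi)^{(d-1)/2}}\;\lim_{n\to\infty}M_n\,n^{-b^2/2}e^{-2b\sqrt n}.\tag{3.15}
$$

Setting $d=1$ and $b=0$ in Eqs. (3.13) and (3.15) returns the tail and the amplitude $A_0$ of Ref. [5]. For $d\ge2$ the Taylor coefficients $M_n$ grow faster than any power. The singularities of $\phi$ at $k=\pm ia$ are therefore not poles, as they were taken to be in Ref. [4].

## IV. QUASI-ELASTIC LIMIT

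### A. One dimension

Let $q$ be small, and put $Q=p^2=e^{-\varepsilon}$, so that $\varepsilon=2q+O(q^2)$. Iteration of Eq. (2.3) gives

$$
T=X+Z,\qquad X=\sum_{j\ge0}Q^jW_j,\qquad Z=q^2\sum_{j\ge0}Q^jT_j,\tag{4.1}
$$

with all summands independent. For $\tau>0$ define $u(\tau)<1$, $J(\tau)$ and $V(\tau)$ by

$$
\tau=-\frac{\ln(1-u)}u,\qquad J=u\tau-\mathrm{Li}_2(u),\qquad V=\int_0^\tau\sigma e^{-u\sigma}d\sigma.
$$

Since $\tau=\int_0^1dr/(1-ur)$, the function $u$ is analytic and increasing, with $u(1)=0$. Its definition is equivalent to $\int_0^\tau e^{-u\sigma}d\sigma=1$. Differentiation and partial integration give

$$
J'=u,\qquad Vu'=1-u=e^{-u\tau},\qquad uV=1-(1-u)\tau.\tag{4.2}
$$

For large $\tau$ we have $1-u\le e^{-3\tau/4}$. Repeated differentiation of Eq. (4.2) then shows that $1-u$, $V-1$ and each of their derivatives are $O(e^{-2\tau/3})$ on $\tau\ge\frac14$. Also $V\ge1/C$ there.

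Appendix C proves that, uniformly for $\tau=\varepsilon t\ge\frac12$,

$$
g(t)=\left(\frac\varepsilon{2\pi V}\right)^{1/2}e^{u/4-J/\varepsilon}\,[1+O(q)].\tag{4.3}
$$

Put $y=\varepsilon ac/2=\sqrt q\,c\,[1+O(q)]$. Up to a factor $1+O(q)$, the range $\tau\ge\frac12$ contributes to Eq. (2.4)

$$
\frac{\sqrt m}{2\pi}\int_{1/2}^\infty d\tau\,(\tau V)^{-1/2}e^{u/4}\,e^{-(J+y^2/\tau)/\varepsilon}.
$$

The function $J+y^2/\tau$ is convex. It is minimal at the point $\tau_*\ge1$ where $u=z^2$ and $z=y/\tau_*$.

We apply Eq. (2.6) with $\tau=\tau_*\rho$, $N=\tau_*/\varepsilon$ and

$$
\chi''=\tau_*u'(\tau_*\rho)+2z^2/\rho^3.
$$

On $[\frac12,2]$ the first term is bounded below if $\tau_*\le2$, and the second if $\tau_*\ge2$. The upper bounds on the derivatives follow from the exponential decay just noted, and $\omega\le C\sqrt{\tau_*}$. Finally, $m\varepsilon=1+O(q)$, and Eq. (4.2) gives $\tau V(u'+2u/\tau)=2-(1-u)\tau$. The result is

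$$
\boxed{f(c)=\frac{\exp[z^2/4-\mathcal I(y)/\varepsilon]}{\sqrt{2\pi\,[2-(1-z^2)y/z]}}\;[1+O(q)]\qquad\text{for all }c\ge0,}\tag{4.4}
$$

where $z\in[0,1)$ and $\mathcal I$ are given by

$$
y=-\frac{\ln(1-z^2)}z,\qquad\mathcal I(y)=2yz-\mathrm{Li}_2(z^2),
$$

and $y/z=1$ at $c=0$.

We still have to discard the range $\tau<\frac12$. From Eq. (4.1),

$$
\Pr(\varepsilon X<\tfrac12)\le e^{1/2\varepsilon}\prod_j(1+Q^j)^{-1}\le Ce^{-1/4\varepsilon}.
$$

By Eq. (2.5) and the Cauchy–Schwarz inequality, this range contributes at most $C\sqrt m\,e^{-1/8\varepsilon}e^{-2y^2/\varepsilon}$. That is negligible for every $y$, because $\mathcal I(y)\le J(1)+y^2=y^2$. This completes the proof of Eq. (4.4).

Three regimes follow from it.

(i) *Departure from the Maxwellian.* Since $\mathcal I'=2z<2y$ and $z=y-y^3/2+O(y^5)$, the difference $y^2-\mathcal I(y)$ is comparable to $\min(y^4,y^2)$. Moreover,

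$$
\ln(f/f_0)=[y^2-\mathcal I(y)]/\varepsilon+O(q+y^2).\tag{4.5}
$$

Thus $f/f_0\to1$ if and only if $qc^4\to0$. For bounded $qc^4$ we find $f/f_0\simeq e^{qc^4/8}$.

(ii) *Large deviations.* For $c\sim q^{-1/2}$ we have $\ln f\simeq-\mathcal I(\sqrt q\,c)/2q$. The function $\mathcal I$ passes analytically from $y^2$ to $2y-\pi^2/6$. In particular, at $c=wc_0$ with any fixed $w>0$, $\ln f\simeq-wq^{-1}\ln q^{-1}$. This is very different from $\ln f_0=-\frac12w^2q^{-1}\ln^2q^{-1}+O(1)$, so the description of the range $w<1$ as Maxwellian [5] does not hold.

(iii) *Onset of the pure exponential.* Letting $y\to\infty$ in Eq. (4.4) gives

$$
A_0=\tfrac12e^{\pi^2/12q-K_0}[1+O(q)],\qquad K_0=\frac{\pi^2}{24}-\frac14+\frac12\ln\pi.
$$

This is the closed form of the constant $0.733598$ of Ref. [5]. For large $y$,

$$
\mathcal I(y)-2y+\pi^2/6=2\int_y^\infty(1-z)\,dy'=e^{-y}[1+O(ye^{-y})],
$$

and therefore

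$$
\ln\frac{f(c)}{A_0e^{-ac}}=-\frac{e^{-y}}\varepsilon+O\!\left(q+ye^{-y}+ye^{-2y}/q\right).\tag{4.6}
$$

For $w>\frac12$ this confirms the crossover function $\exp(-q^{w-1}/2)$ of Ref. [5], now with an error bound.

### B. Higher dimensions

Let $d\ge2$ and $x=c/a$. Equation (2.4) can be written as

$$
\frac{f(c)}{f_0(c)}=\mathbb E\left[(1+S/m)^{-d/2}\exp\left(x^2S-\frac{x^2S^2}{m+S}\right)\right].
$$

The event $S<-m/2$ contributes at most $m^{d/2}[\mathbb ET^{-d}\Pr(S<-m/2)]^{1/2}$. This is exponentially small in $m$, by Eqs. (2.5) and (3.3). On the complement, the integrand differs from $e^{x^2S}$ by at most $Ce^{x^2S}(|S|+S^2)/m$ when $x\le1$. Hence, for every $x_0<1$,

$$
f(c)=f_0(c)\,G(x^2)\,[1+O(q)]\qquad(x\le x_0),\tag{4.7}
$$

with a constant depending on $x_0$. Here $G(u)=e^{-mu}\sum M_nu^n$. By Eq. (3.3) and Jensen's inequality, it lies between $e^{-u}/(1-u)$ and a bound independent of $q$. The Maxwellian is thus correct within a bounded factor up to any fixed fraction of $a$.

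Larger velocities are covered by Eq. (3.12). The saddle point equation reads

$$
x^2=(1+s_*/m)^2\,[1-\Lambda'(s_*)].\tag{4.8}
$$

For any fixed $s_*$, however large, the right side stays below and away from $1$ as $q\to0$. The ranges of Eqs. (3.12) and (4.7) therefore overlap. Together they give $f$ at all velocities with a relative error that vanishes as $q\to0$.

For fixed $x>1$, Eq. (4.8) gives $m+s_*=mx+O(\sqrt m)$. Hence $\ln f=-m(2x-1)+O(\sqrt m)$, with constants depending on $x$. The limit of $-m^{-1}\ln f$ is thus $x^2$ for $x<1$ and $2x-1$ for $x>1$. Its second derivative jumps at $c=a$.

To resolve the jump, consider $1\ll s\ll1/q$. In this range the head-on collisions (3.9) are not yet suppressed. Dominated convergence in the variable $s(1-\mu)$ shows that they contribute $e^{-d}\,\Gamma(d/2)\pi^{-1/2}s^{-(d-1)/2}[1+o(1)]$ to $k_0$. For $d=2$ this is of the same order as the grazing part. Therefore $\Lambda'(s)\sim b_*s^{-1/2}$, with

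$$
b_*=\frac{1+e^{-2}}{\sqrt\pi}\quad(d=2),\qquad b_*=\frac{\Gamma(d/2)}{\Gamma((d-1)/2)}\quad(d\ge3).
$$

Set $x^2=1+\nu m^{-1/3}$ with $\nu$ fixed. At $s_*=\sigma m^{2/3}$ the right side of Eq. (4.8) equals $1+m^{-1/3}[2\sigma-b_*/\sqrt\sigma+o(1)]$. By monotonicity, $s_*/m^{2/3}$ tends to the unique root of $2\sigma-b_*/\sqrt\sigma=\nu$. Furthermore,

$$
\Phi(s)+c^2/2=\Lambda(s)+(x^2-1)s-\frac{x^2s^2}{m+s},
$$

and the prefactors in Eq. (3.12) contribute only $O(\ln m)$ to $\ln f$. We conclude that

$$
\boxed{\lim_{q\to0}m^{-1/3}\ln\frac{f(c)}{f_0(c)}=\max_{\sigma\ge0}\left(\nu\sigma+2b_*\sqrt\sigma-\sigma^2\right).}\tag{4.9}
$$

The right side behaves as $b_*^2/|\nu|$ for $\nu\to-\infty$ and as $\nu^2/4$ for $\nu\to+\infty$. At $c=a$ it equals $3(b_*/2)^{4/3}$. Since $c-a\simeq\nu m^{1/6}/\sqrt2$, the window has a width of order $q^{-1/6}$.

## V. CONCLUSION

Writing the steady state as a mixture of Maxwellians replaces an oscillatory Fourier inversion by a positive integral. This has given the tail in every dimension with vanishing relative error, and the quasi-elastic distribution at all velocities. Table I collects the results.

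**Table I.** Asymptotics of the IMM driven by white noise. The first two entries for $d=1$ are from Refs. [4,5]. The square-root term for $d\ge2$ was predicted in Ref. [11].

| | $d=1$ | $d\ge2$ |
|---|---|---|
| Tail at fixed $\alpha$ | $A_0e^{-ac}$ | $A(ac)^{-\gamma}e^{-ac+b\sqrt{2ac}}$ |
| Logarithm of the amplitude, $q\to0$ | $\pi^2/12q$ | $d/2q$ |
| Range where $f/f_0\to1$ | $c\ll q^{-1/4}$ | $c\ll q^{-1/2}$ |
| $-\lim m^{-1}\ln f$ at fixed $x=c/a$ | $\mathcal I(x)$ | $x^2$ for $x\le1$, $2x-1$ for $x\ge1$ |
| Width of the change from quadratic to linear | $q^{-1/2}$ | $q^{-1/6}$ |

The difference between the columns has a simple origin. In one dimension nearly elastic collisions do little more than exchange velocities, so the variable $T$ accumulates about $1/q$ independent contributions. In higher dimensions collisions share energy efficiently, and the fluctuations of $T$ stay of order one.

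For $d\ge2$ the amplitude is obtained as the limit (3.15), not in closed form. The method also relies on the constant collision rate, so it does not extend as it stands to hard spheres.

## APPENDIX A: EXPONENTIAL MOMENTS

Iterate Eq. (3.1) starting from $S=0$, and let $G_n(u)$ be the moment generating function of the $n$th iterate. It is finite for $u<1$. It is nondecreasing on $[0,1)$, because the iterates have mean zero. By Fatou's lemma it suffices to bound $G_n$ uniformly in $n$ and $q$.

For small $u$ we use Rösler's induction [15]; see also Ref. [16]. Let $\beta\ge4$ and $u_0=1/\beta$, and assume $G_n(u)\le e^{\beta u^2}$ for $|u|\le u_0$. Since $\xi^2+\eta^2\le1-2\xi\eta$, a second-order Taylor expansion gives

$$
e^{-\beta u^2}G_{n+1}(u)\le\mathbb E\,e^{u(W-d\mu)-2\beta u^2\xi\eta}\le1-2\beta u^2\langle\xi\eta\rangle+Cu^2,
$$

with $C$ independent of $\beta$. We have $\langle\xi\eta\rangle\ge\frac14\langle\mu(1-\mu)\rangle>0$, so the induction closes for large $\beta$. In particular, $G_n(u)\le2$ for $|u|\le u_0$.

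Now fix $\bar u<1$. By Eq. (3.2) we can choose $\delta\le u_0$ with $\Pr(\zeta>1-\delta)\le(1-\bar u)/4$. Suppose that $G_n(u_1)\le C_1$ for all $n$ and $q$, and let $u=\min\{\bar u,u_1/(1-\delta)\}$. Equation (3.1) implies

$$
(1-u)G_{n+1}(u)\le\langle G_n(\xi u)G_n(\eta u)\rangle.
$$

If $\zeta\le1-\delta$, the product is at most $C_1^2$. Otherwise $\min(\xi,\eta)<\delta$, and the product is at most $2G_n(u)$. Hence

$$
G_{n+1}(u)\le\frac{C_1^2}{1-\bar u}+\frac12G_n(u),
$$

which bounds $G_n(u)$ uniformly. Starting from $u_1=u_0$, finitely many such steps reach $\bar u$. This proves Eq. (3.3).

## APPENDIX B: ASYMPTOTICS OF THE MIXING DENSITY

Tails of linear fixed point equations with exponential input are studied in Ref. [17]. Here we need the density for a branching equation, uniformly in $q$, and we argue directly.

The density of $S$ is bounded by $1$, so $Y$ has a bounded density and $h$ is continuous. Dominated convergence then shows that the density of $Y$ is continuous, so $h$ is continuously differentiable. From $\mathbb Ee^{uY}=(1-u)G(u)$ we obtain $h(s)\le Ce^{s/8}$ for all real $s$. Since $Y$ has bounded mean and variance, $h(s)\ge1/C$ for $s\ge s_0$, after increasing $s_0$ if necessary.

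If $\zeta<\frac34$, then $\Delta\ge s/3$. This region contributes to Eq. (3.4) at most

$$
Ce^{s/8}\left\langle e^{-7\Delta/8}G(7\theta/8);\,\zeta<\tfrac34\right\rangle\le Ce^{-s/6}.\tag{B1}
$$

If $\zeta\ge\frac34$, then

$$
\theta\le\zeta^{-1}-1\le\min(\tfrac13,\Delta/s).\tag{B2}
$$

We first bound $\lambda=h'/h$. Suppose that at some $s\ge s_0$

$$
h(s+v)\le e^{v/2}h(s)\quad\text{for all }v\ge0.\tag{B3}
$$

Monotonicity of $h$ then gives, for $\theta\le\frac13$,

$$
e^{\theta S}h(s+\Delta-\theta S)\le(1+e^{S/3})\,e^{\Delta/2}h(s).
$$

Equations (3.3)–(3.5) and (B1) imply $\lambda(s)\le Cs^{-1/2}<\frac12$, provided $s_0$ is large enough.

The function $e^{-s/2}h(s)$ tends to zero, so it attains its maximum on every half-line $[s,\infty)$ with $s\ge s_0$. At the maximum (B3) holds, so the derivative is negative there. The maximum must therefore be at the left endpoint. Thus (B3) holds for all $s\ge s_0$, and

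$$
0\le\lambda(s)\le Cs^{-1/2}<\tfrac12.\tag{B4}
$$

Next we remove the shift $\theta S$. For $r\ge2s_0$ and all real $v$,

$$
\left|e^v\,h(r-v)/h(r)-1\right|\le|v|(1+e^v).
$$

Indeed, by Eq. (B4) the ratio $h(r-v)/h(r)$ lies in $[1,e^{-v/2}]$ for $v<0$, and in $[1-v,1]$ for $v>0$. Take $r=s+\Delta$ and $v=\theta S$, and average over $S$. By Eq. (B2), for $\zeta\ge\frac34$,

$$
\mathbb E_S\left[\zeta^{-1}e^{\theta S}h(s+\Delta-\theta S)\right]=h(s+\Delta)\,[1+O(\Delta/s)].
$$

Using Eqs. (3.5), (B1) and (B4), we arrive at

$$
\lambda(s)=\left\langle\exp\left(-\Delta+\int_s^{s+\Delta}\lambda\right)\right\rangle+O(s^{-3/2})\qquad(s\ge2s_0).\tag{B5}
$$

The region $\zeta<\frac34$ has been restored in this average at a cost $O(e^{-s/6})$.

The integral in Eq. (B5) is at most $\Delta\min(\frac12,Cs^{-1/2})$, so $\lambda=k_0+O(1/s)$. With $k_0'=O(s^{-3/2})$, this gives

$$
\exp\int_s^{s+\Delta}\lambda=1+\Delta k_0(s)+O\!\left((\Delta+\Delta^2)e^{\Delta/2}/s\right).
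$$

A second substitution in Eq. (B5) yields $\lambda=k_0+k_0k_1+O(s^{-3/2})$. Thus $\ln h-\Lambda$ has derivative $O(s^{-3/2})$. It is also bounded on $[s_0,2s_0]$, uniformly in $q$. Equation (3.7) follows.

## APPENDIX C: UNIFORM ESTIMATE IN ONE DIMENSION

The variable $X$ is the exponential functional of a Poisson process [18]. In law, $X=W+QX'$, with $X'$ an independent copy. Its density $g_X$ is positive and continuous on $t>0$, and satisfies

$$
g_X(t)=\int_t^{t/Q}g_X(t')\,dt',\qquad e^tg_X(t)=\mathbb E[e^{QX};QX\le t]\;\uparrow\;\prod_{j\ge1}(1-Q^j)^{-1}.\tag{C1}
$$

The first identity follows from $\Pr(X>t)=\Pr(QX>t)+g_X(t)$. We compare $g_X$ with

$$
\tilde g(t)=(\varepsilon/2\pi V)^{1/2}e^{-J/\varepsilon},\qquad\tau=\varepsilon t\ge\tfrac14.
$$

As $\tau\to\infty$, $J-\tau\to-\pi^2/6$ and $V\to1$. The transformation formula of the Dedekind eta function [19] states that

$$
\prod_{j\ge1}(1-e^{-j\varepsilon})=\sqrt{2\pi/\varepsilon}\;e^{-\pi^2/6\varepsilon+\varepsilon/24}\prod_{j\ge1}(1-e^{-4\pi^2j/\varepsilon}).
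$$

Therefore $r_\infty\equiv\lim_{t\to\infty}g_X/\tilde g=1+O(\varepsilon)$.

We now show that $\tilde g$ nearly solves the integral equation (C1). Write

$$
K(\tau,\varepsilon)\equiv\frac1{\tilde g(t)}\int_t^{t/Q}\tilde g=\int_0^\ell e^{\Psi}d\sigma,\qquad\ell=\tau\,\frac{e^\varepsilon-1}\varepsilon,
$$

$$
\Psi=-\int_0^\sigma u(\tau+\varepsilon r)\,dr-\frac12\ln\frac{V(\tau+\varepsilon\sigma)}{V(\tau)}.
$$

At $\varepsilon=0$ we have $K=1$. By the definition of $V$, also

$$
\partial_\varepsilon K\big|_{\varepsilon=0}=\frac\tau2e^{-u\tau}-\frac{u'}2\int_0^\tau\sigma^2e^{-u\sigma}d\sigma-\frac{V'}2=0.
$$

For small $\varepsilon$ we have $\tau\le\ell\le2\tau$. Each term of $\partial_\varepsilon^2K$ contains either the boundary value $e^{\Psi(\ell)}$ or a derivative of $u$ or $V$ at a point not less than $\tau$. These factors are $O(e^{-2\tau/3})$, and the remaining ones grow at most polynomially in $\tau$. Hence

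$$
|K-1|\le C_1\varepsilon^2e^{-\tau/2}.\tag{C2}
$$

The probability density $e^\Psi/K$ on $[0,\ell]$ gives mass at least $1/C$ to $[\frac18,\frac14]$. The mean of $1-e^{-\varepsilon\sigma/2}$ under it is therefore at least $\varepsilon/C_2$. Let

$$
U_\pm=1\pm C_3\,\varepsilon\,e^{-\tau/2},\qquad C_3>2C_1C_2.
$$

For small $\varepsilon$, Eq. (C2) gives

$$
\int_t^{t/Q}\tilde gU_+<\tilde gU_+(t),\qquad\int_t^{t/Q}\tilde gU_->\tilde gU_-(t).\tag{C3}
$$

The ratio $g_X/\tilde gU_+$ tends to $r_\infty$. If it exceeded $r_\infty$ anywhere on $\tau\ge\frac14$, it would attain a maximum $r$ at some finite $t$. Equations (C1) and (C3) would then give

$$
g_X(t)\le r\int_t^{t/Q}\tilde gU_+<r\,\tilde gU_+(t)=g_X(t),
$$

which is impossible. The same argument at a minimum shows that $g_X/\tilde gU_-\ge r_\infty$. Thus

$$
g_X=\tilde g\,[1+O(\varepsilon)]\qquad(\tau\ge\tfrac14).\tag{C4}
$$

It remains to include $Z$. Equation (2.3) gives the cumulant series of Ref. [2], $\ln\mathbb Ee^{uT}=\sum_nu^n/[n(1-p^{2n}-q^{2n})]$. Consequently, for bounded $u$,

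$$
\ln\mathbb E\,e^{uZ}=\sum_{n\ge1}\frac{(q^2u)^n}{n(1-p^{2n})(1-p^{2n}-q^{2n})}=\frac u4+O(q).\tag{C5}
$$

In particular, $\mathbb E[(1+Z^2)e^Z]\le C$.

Let $\tau\ge\frac12$ and write $g(t)=\mathbb E\,g_X(t-Z)$. On the event $\varepsilon Z\le\frac14$, Eq. (C4) and Taylor's formula give

$$
g_X(t-Z)/\tilde g(t)=e^{u(\tau)Z}+O\!\left(\varepsilon(1+Z^2)e^Z\right).
$$

On the complement, the monotonicity in Eq. (C1) gives $g_X(t-Z)\le e^Zg_X(t)$, while $\mathbb E[e^Z;\varepsilon Z>\frac14]\le4\varepsilon\,\mathbb E[Ze^Z]=O(\varepsilon)$. Hence $g=\tilde g\,[\mathbb Ee^{uZ}+O(\varepsilon)]$. Since $u(\tau)$ is bounded for $\tau\ge\frac12$, Eq. (C5) yields Eq. (4.3).
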